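\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gpd}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Multiplicative Poisson structures on gauge groupoids}
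\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Poisson Lie group $G$ and a principal $G$-bundle $P\to M$, Morita equivalence transfers the structure of $G$ to a quasi-Poisson structure on the gauge groupoid. This can be twisted into a Poisson groupoid structure exactly when $P$ has a Poisson structure for which the action is Poisson. There is no local obstruction. We show that the global problem is universal. For every $n$, every compact connected group $K$ and every closed subgroup $L$, we construct a Poisson Lie group with maximal compact subgroup $K$ whose Poisson bundles, in dimensions at most $n$, are exactly those that reduce to $L$. Next, we prove that the problem has no homotopy-theoretic solution. For a suitable Poisson Lie group, the frame bundle of a closed connected oriented $n$-manifold is Poisson if and only if the manifold is parallelizable or diffeomorphic to $S^n$. Thus Poisson groupoids detect exotic spheres, and their existence in a fixed Morita class is undecidable.
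\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This work has two starting points. The first is the theorem of Chen, Lang and Liu \cite{CLL} that, on a Poisson groupoid $\Gpd\rightrightarrows M$, the multiplicative forms give a crossed module of differential graded Lie algebras
\[
\Omega^\bullet(M)\longrightarrow \Omega^\bullet_{\mathrm{mult}}(\Gpd),
\]
which maps to the crossed module $\Gamma(\wedge^\bullet A)\to \mathfrak{X}^\bullet_{\mathrm{mult}}(\Gpd)$ of multi-vector fields. The second is the theorem of Bonechi, Ciccoli, Laurent-Gengoux and Xu \cite{BCLX} that the latter, as a crossed module of graded Lie algebras, depends up to homotopy only on the stack presented by $\Gpd$. To move the first structure between presentations as freely as the second, one needs to know which presentations of a Poisson stack are Poisson groupoids.

Poisson groupoids are due to Weinstein \cite{We}. In a quasi-Poisson groupoid \cite{ILX}, the Jacobi identity is allowed to fail by a term governed by a trivector in $\Gamma(\wedge^3A)$. By \cite{BCLX}, quasi-Poisson structures pass along Morita equivalences, up to twists by sections of $\wedge^2A$. A Poisson structure usually acquires a trivector on the way, and the question is whether a twist can remove it.

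The basic case is that of a connected Poisson Lie group $(G,\pi_G)$. The groupoids Morita equivalent to $G$ are the gauge groupoids of principal $G$-bundles $P\to M$, and the question becomes the following (Proposition \ref{Prop:gauge}).
\begin{quote}
\emph{Does $P$ carry a Poisson structure for which $P\times G\to P$ is a Poisson map?}
\end{quote}
If it does, we say that $P$ is \emph{Poisson}. Such structures are the classical limits of quantum principal bundles \cite{BM}. They are studied by \v{S}evera \cite{Se}, by Majid and Williams \cite{MW}, who add contravariant connections, and by \'Alvarez \cite{Al}, who treats their gauge groupoids. Locally they are governed by an equation of dynamical Yang--Baxter type \cite{EV,LX}.

The question is also an instance of the Dirac complement problem, for which Ariel, Rubio and Zambon \cite{ARZ} have found an obstruction class. In that general problem local solutions need not glue, as $T^*M$ shows in an exact Courant algebroid with nonzero \v{S}evera class. Our situation is more favourable, since the solution already exists over a point. Trivial bundles are Poisson, and so is every bundle that reduces to a subgroup on which $\pi_G$ vanishes. We know of no earlier example of a bundle that is not Poisson for a connected structure group.

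Our first objective is to show that every problem of reducing a compact connected structure group occurs. Theorem \ref{Thm:reduction} states that for every $n$, every compact connected Lie group $K$ and every closed subgroup $L$, there is a Poisson Lie group $G=K\ltimes N$, with $N$ nilpotent and simply connected, such that
\[
P \text{ is Poisson}\iff P \text{ reduces to } L\qquad (\dim M\leqslant n).
\]
In particular, there are Poisson Lie groups whose only Poisson bundles in these dimensions are the trivial ones.

One may then hope that obstruction theory always decides the question. Our second objective is to show that it does not. By Theorem \ref{Thm:sphere}, for every $n\geqslant 2$ there is a Poisson Lie group $G=\mathrm{SO}(n)\ltimes N$ with the following property. If $P_M$ is the $G$-bundle induced by the frame bundle of a closed connected oriented $n$-manifold $M$, then
\[
P_M \text{ is Poisson}\iff M \text{ is parallelizable or diffeomorphic to } S^n.
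\]
Hence two gauge groupoids of one Poisson Lie group can be isomorphic as topological groupoids while exactly one of them is a Poisson groupoid in the class of $G$. For $n=6$ no algorithm decides the question, and for $n=4$ it contains the smooth Poincar\'e conjecture.

Both results come from Theorem \ref{Thm:main}. The difficulty is that a Poisson structure on $P$ may have arbitrary singularities and may induce a nonzero Poisson structure on $M$. It solves a differential equation and has no evident reason to define a section of an associated bundle. We use the fact that, at each point, the derivatives in the vertical part of this equation contribute an error whose rank is bounded in terms of $\dim M$ and $\dim K$. We then encode a system of quadrics in a Lie bialgebra with so much redundancy that a solution can be recovered in spite of such errors. The recovery step is a variant, with errors, of Moore's analysis of the Gauss equation \cite{Mo}.

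The method has limits. The group depends on the bound $n$ and has a large nilpotent radical. Our theorems say nothing about reductive structure groups, or about one fixed group in unbounded dimension.

Section \ref{Sec:prelim} recalls the needed facts on Poisson actions and relates them to gauge groupoids. In Section \ref{Sec:groups} we construct the groups and derive the equation for Poisson structures on their bundles. Section \ref{Sec:rank} contains the linear algebra. The main theorems and their consequences are proved in Section \ref{Sec:main}.

\subsection*{List of conventions and notations}\

Manifolds and bundles are smooth, and vector spaces are real and finite dimensional. Principal actions are on the right.
\begin{enumerate}
\item $[\cdot,\cdot]$ \quad\textemdash\quad the Schouten bracket, with
\[
[a_1\wedge\cdots\wedge a_p,\,b_1\wedge\cdots\wedge b_q]=\sum_{i,j}(-1)^{i+j}[a_i,b_j]\wedge a_1\cdots\widehat{a_i}\cdots a_p\wedge b_1\cdots\widehat{b_j}\cdots b_q;
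\]
\item $w^L$, $w^R$ \quad\textemdash\quad the left and right invariant extensions of $w\in\wedge^\bullet\fg$;
\item $w_P$ \quad\textemdash\quad the multi-vector field on $P$ generated by $w$; the map $w\mapsto w_P$ preserves brackets;
\item $K$, $H$ \quad\textemdash\quad compact connected Lie groups, with Lie algebras $\fk$, $\fh$;
\item $Q\to M$ \quad\textemdash\quad a principal $K$-bundle; a map $x$ from $Q$ to a left $K$-space is called equivariant if $x(qk)=k^{-1}x(q)$.
\end{enumerate}

\section{Preliminaries}\label{Sec:prelim}

\subsection{Poisson Lie groups and Poisson principal bundles}
We refer to \cite{LW} for the facts in this subsection. Let $G$ be a connected Lie group. A multiplicative bivector field $\pi_G$ determines a derivation $\delta$ of $\wedge^\bullet\fg$ of degree $1$ by
\begin{equation}\label{Eq:delta}
[\pi_G,v^L]=(\delta v)^L,\qquad [\pi_G,v^R]=(\delta v)^R,\qquad \forall v\in\fg.
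\end{equation}
It is also a derivation of the Schouten bracket, and $\pi_G$ is Poisson if and only if $\delta^2=0$. If $G$ is simply connected, every such derivation comes from a unique $\pi_G$.

Let $(G,\pi_G)$ be a Poisson Lie group and $P\to M$ a principal $G$-bundle. A bivector field $\Pi$ on $P$ is called \textbf{compatible} if the action $P\times G\to P$ maps $\Pi\oplus\pi_G$ to $\Pi$. By the criterion of Lu and Weinstein, whose proof does not use the Jacobi identity for $\Pi$, this is equivalent to
\begin{equation}\label{Eq:compatible}
[\Pi,v_P]=(\delta v)_P,\qquad \forall v\in\fg.
\end{equation}
Compatible bivector fields exist on trivial bundles, hence on all bundles by a partition of unity on $M$. They form an affine space over the invariant bivector fields, that is, over $\Gamma(\wedge^2A)$ for the Atiyah algebroid $A=TP/G$.

\begin{definition}
The bundle $P$ is \textbf{Poisson} if it has a compatible bivector field $\Pi$ with $[\Pi,\Pi]=0$.
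\end{definition}

\subsection{Gauge groupoids and Morita equivalence}
We regard a Poisson groupoid as a quasi-Poisson groupoid with zero trivector. We use the following result of \cite[Section 3]{BCLX}. A Morita equivalence of Lie groupoids induces a bijection between their twist classes of quasi-Poisson structures. Two structures lie in corresponding classes if they are the projections of one quasi-Poisson structure on the common pullback groupoid.

\begin{proposition}\label{Prop:gauge}
The twist class on $\Gpd=(P\times P)/G$ which corresponds to $(G,\pi_G)$ contains a Poisson groupoid structure if and only if $P$ is Poisson.
\end{proposition}
\begin{proof}
Let $\Pi$ be compatible. Twisting the zero structure of the pair groupoid $P\times P$ by $\Pi$ gives the bivector field $\Pi\oplus(-\Pi)$ and, up to a conventional sign, the trivector $\frac12[\Pi,\Pi]$. This trivector is invariant, since $[\frac12[\Pi,\Pi],v_P]=(\delta^2v)_P=0$. By \eqref{Eq:compatible}, the derivatives of $\Pi\oplus(-\Pi)$ along the diagonal action lie in the ideal generated by the diagonal fundamental fields. So both tensors descend, and they give a quasi-Poisson structure on $\Gpd$. Adding an invariant bivector field to $\Pi$ twists this structure by the corresponding section of $\wedge^2A$. The compatible bivector fields therefore parametrize one twist class on $\Gpd$.

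Now give $P\times G\times P\rightrightarrows P$ the product of the above structure on $P\times P$ with $(\pi_G,0)$. The maps
\[
(p,g,p')\mapsto g\in G,\qquad (p,g,p')\mapsto [pg,p']\in\Gpd
\]
present this groupoid as the pullback of $G$ and of $\Gpd$. The first projects the product structure to $(\pi_G,0)$. By compatibility, the second projects it to the structure just defined on $\Gpd$. So our class is the one corresponding to $(G,\pi_G)$. The member given by $\Pi$ has zero trivector exactly when $[\Pi,\Pi]=0$.
\end{proof}

\begin{remark}\label{Rmk:Dirac}
The infinitesimal form of this class is a Courant algebroid $A\oplus A^*$ in which $A$ is a Dirac structure. The Lagrangian complements of $A$ correspond to the twists, and a complement is Dirac exactly when the twisted trivector vanishes \cite{Ro}. Thus $P$ is Poisson if and only if $A$ has a Dirac complement.
\end{remark}

\subsection{Algebraic manifolds and quadrics}
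By an \textbf{algebraic $(K\times H)$-manifold} we mean a nonempty compact invariant submanifold $Y$ of an orthogonal representation $E_0$ which is the zero set of finitely many polynomials. Its components may have different dimensions. Every finite disjoint union of homogeneous spaces is an example. Indeed, it embeds equivariantly in a representation \cite{Br}, and invariant polynomials separate the orbits of a compact group.

The usual Veronese construction reduces the equations of $Y$ to quadrics.

\begin{lemma}\label{Lem:Veronese}
For such a $Y$ there are an orthogonal representation $E$ of $K\times H$, an invariant subset $X$ of its unit sphere cut out by quadratic forms, and maps
\[
i:Y\to X,\qquad p:X\to Y,\qquad p\circ i=\id,
\]
which are restrictions of smooth equivariant maps between open subsets of $E_0$ and $E$.
\end{lemma}
\begin{proof}
Let $Y$ be defined in degrees at most $d$, where $d\geqslant1$. Put
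\[
v(y)=(1,y,y^{\otimes2},\dots,y^{\otimes d})\in E_1=\textstyle\bigoplus_{j=0}^dE_0^{\otimes j},
\]
and choose $C>\max_Y|v|^2$. In $E=E_1\oplus\R$, with points $(z,t)=(z_0,\dots,z_d,t)$, let $X$ be the set of unit vectors satisfying
\[
z_0z_{j+1}=z_1\otimes z_j\quad(1\leqslant j<d),\qquad z_0\lambda(z)=0,\qquad |z|^2+t^2=Cz_0^2.
\]
Here $\lambda$ runs over the linear forms vanishing on $v(Y)$. On $X$ we have $z_0^2=1/C$. Hence $z/z_0=v(z_1/z_0)$ and $z_1/z_0\in Y$. We take $p(z,t)=z_1/z_0$ and $i(y)=C^{-1/2}\bigl(v(y),\sqrt{C-|v(y)|^2}\bigr)$.
\end{proof}

Let $\mathcal{Q}$ be the space of symmetric bilinear forms on $E$ spanned by the inner product and by the forms whose quadratic form vanishes on $X$. Put $F=\mathcal{Q}^*$. Evaluation is an equivariant symmetric bilinear map $B:E\times E\to F$. The vector $b=B(x,x)$ is the same for all $x\in X$. It is therefore invariant, and
\begin{equation}\label{Eq:X}
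X=\{x\in E;\ B(x,x)=b\}.
\end{equation}

\section{Poisson Lie groups attached to quadrics}\label{Sec:groups}

In this section we fix $n\geqslant 1$ and an algebraic $(K\times H)$-manifold $Y$ on which $H$ has a fixed point. We take $E,X,F,B,b$ as above and choose an $H$-fixed point $x_0\in X$. We set
\begin{equation}\label{Eq:numbers}
e=\dim E,\qquad D=n+\dim K,\qquad \ell=e(2D+e+1),\qquad U=\R^{4\ell+1}.
\end{equation}
Both $K$ and $H$ act trivially on $U$.

\subsection{The Lie bialgebra}
Let $\fz=(\wedge^2U)\otimes F$. We make $\fm=(U\otimes E)\oplus\fz$ a Lie algebra by declaring $\fz$ central and setting
\begin{equation}\label{Eq:bracket}
[u\otimes x,v\otimes y]=(u\wedge v)\otimes B(x,y).
\end{equation}
The group $K\times H$ acts on $\fm$ by automorphisms.

Let $\fs=U\oplus\fh$ be the direct sum of $\fh$ and the abelian Lie algebra $U$. It acts on $\fk\ltimes\fm$ by derivations: $U$ acts by zero, and $\fh$ acts on $\fm$ and annihilates $\fk$. Regarding $\fs^*$ as an abelian Lie algebra, we form the direct sums of Lie algebras
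\[
\fn=\fm\oplus\fs^*,\qquad \fg=(\fk\ltimes\fm)\oplus\fs^*=\fk\ltimes\fn.
\]
Let $N$ be the simply connected group of $\fn$, and let $G=K\ltimes N$.

Write $(s_j)$ for a basis of $\fs$ that extends a basis $(u_i)$ of $U$ by a basis of $\fh$. Upper indices denote the dual basis. Since $\wedge^\bullet\fg=\wedge^\bullet\fs^*\otimes\wedge^\bullet(\fk\ltimes\fm)$, the Chevalley--Eilenberg differential of $\fs$ is a derivation $\delta_0$ of $\wedge^\bullet\fg$ with $\delta_0^2=0$. Explicitly,
\[
\delta_0w=\sum_js^j\wedge(s_j\cdot w),\qquad \delta_0\sigma=-\sum_{i<j}\sigma([s_i,s_j])\,s^i\wedge s^j,
\]
for $w\in\fk\ltimes\fm$ and $\sigma\in\fs^*$. It is a derivation of the Schouten bracket, because $\fs$ acts by derivations and $\fs^*$ is central. Finally we put
\[
r=\sum_iu^i\wedge(u_i\otimes x_0),\qquad \phi=\sum_{i<j}u^i\wedge u^j\wedge\bigl((u_i\wedge u_j)\otimes b\bigr).
\]

\begin{lemma}
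There is a Poisson Lie group structure $\pi_G$ on $G$ with $\delta=\delta_0+[r,\cdot]$.
\end{lemma}
\begin{proof}
Since $x_0$ is fixed by $H$, we have $\delta_0r=0$. Equations \eqref{Eq:X} and \eqref{Eq:bracket} give $\frac12[r,r]=\phi$. The element $\phi$ is $K$-invariant and all its factors are central in $\fn$. Hence $\delta^2=[\phi,\cdot]=0$.

On the universal cover $\widetilde K\ltimes N$, the derivation $\delta_0$ integrates to a multiplicative bivector field $\pi_0$. It vanishes on $\widetilde K$, because $\delta_0\fk=0$, so it descends to $G$. We take $\pi_G=\pi_0+r^L-r^R$.
\end{proof}

\subsection{The Maurer--Cartan equation}
As $G/K$ is contractible, every principal $G$-bundle is of the form $P=Q\times_KG$, with $Q\cong P/N$. We identify $P$ with $Q\times N$. The action is then
\[
(q,\nu)\cdot\nu'=(q,\nu\nu'),\qquad (q,\nu)\cdot k=(qk,k^{-1}\nu k),\qquad \forall \nu'\in N,\ k\in K.
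\]

Consider the product Lie algebroid $TQ\oplus\fn$ over $Q$, on which $k\in K$ acts through the principal action and $\Ad_{k^{-1}}$. To a section $V+w$ we assign the vector field $V-w^R$ on $Q\times N$. This extends to an isomorphism $\Lambda\mapsto\widehat\Lambda$ from $\Gamma(\wedge^\bullet(TQ\oplus\fn))$ onto the $N$-invariant multi-vector fields on $P$, which preserves products and brackets. The $K$-invariant sections correspond to the $G$-invariant fields. We extend $\delta_0$ to these sections as the $C^\infty(Q)$-linear derivation that vanishes on $TQ$.

\begin{proposition}\label{Prop:MC}
The compatible Poisson structures on $P$ correspond bijectively to the $K$-invariant sections $\Lambda$ of $\wedge^2(TQ\oplus\fn)$ such that
\begin{equation}\label{Eq:MC}
\delta_0\Lambda+\tfrac12[\Lambda,\Lambda]=\phi.
\end{equation}
\end{proposition}
\begin{proof}
The restriction of $\delta_0$ to $\fn$ integrates to a $K$-invariant multiplicative Poisson structure $\pi_N$ on $N$. Let $\Pi_0=0\oplus\pi_N$ on $Q\times N$. We have
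\[
[\Pi_0,w_P]=(\delta_0w)_P,\qquad [\Pi_0,\widehat\Lambda]=-\widehat{\delta_0\Lambda}
\]
for all $w\in\wedge^\bullet\fg$ and all sections $\Lambda$. Indeed, it suffices to check this on generators. For elements of $\fn$ it is \eqref{Eq:delta}. For elements of $\fk$, and for functions and vector fields on $Q$, both sides vanish.

By \eqref{Eq:compatible}, the bivector field $\Pi_0+r_P$ is compatible. So the compatible bivector fields are
\[
\Pi=\Pi_0+r_P-\widehat\Lambda,\qquad \Lambda\ \text{ $K$-invariant}.
\]
We have $[r_P,\widehat\Lambda]=0$ by invariance. We also have $\phi_P=\phi^L=\phi^R=-\widehat\phi$, as the factors of $\phi$ are central in $\fn$. Therefore
\[
\tfrac12[\Pi,\Pi]=\bigl(\delta_0r+\tfrac12[r,r]\bigr)_P+\widehat{\delta_0\Lambda}+\tfrac12\widehat{[\Lambda,\Lambda]}
=\widehat{\delta_0\Lambda}+\tfrac12\widehat{[\Lambda,\Lambda]}-\widehat\phi .\qedhere
\]
\end{proof}

\subsection{From equivariant maps to Poisson structures}
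We identify a skew bilinear map $C$ on $\fs$ with $\sum_{i<j}s^i\wedge s^j\wedge C(s_i,s_j)$. Thus $\phi(u,v)=(u\wedge v)\otimes b$ for $u,v\in U$, and $\phi(a,\cdot)=0$ for $a\in\fh$.

Let $\Xi:\fs\to\Gamma(TQ\oplus\fm)$ be linear and let $\Lambda=\sum_js^j\wedge\Xi s_j$. The constant sections $s^j$ commute with all sections. So the definitions give, for $\alpha,\beta\in\fs$,
\begin{equation}\label{Eq:curvature}
\bigl(\delta_0\Lambda+\tfrac12[\Lambda,\Lambda]\bigr)(\alpha,\beta)=\alpha\cdot\Xi\beta-\beta\cdot\Xi\alpha-\Xi[\alpha,\beta]+[\Xi\alpha,\Xi\beta],
\end{equation}
where $\fs$ acts by zero on $TQ$.

\begin{proposition}\label{Prop:sufficient}
Let $x:Q\to X$ be smooth and equivariant. Let $a\mapsto V_a$ be a Lie algebra morphism from $\fh$ to the $K$-invariant vector fields on $Q$, such that $V_a(x)=-a\cdot x$. Then $P$ is Poisson.
\end{proposition}
\begin{proof}
Put $\Xi u=u\otimes x$ for $u\in U$ and $\Xi a=V_a$ for $a\in\fh$. Then $\Lambda$ is $K$-invariant. On the pairs $(a,a')$, $(a,u)$ and $(u,v)$, the right hand side of \eqref{Eq:curvature} equals
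\[
[V_a,V_{a'}]-V_{[a,a']},\qquad u\otimes\bigl(a\cdot x+V_a(x)\bigr),\qquad (u\wedge v)\otimes B(x,x),
\]
respectively. The first two vanish and the third is $\phi(u,v)$. So \eqref{Eq:MC} holds.
\end{proof}

\subsection{The vertical part of a general solution}
A general solution of \eqref{Eq:MC} has many more components. We now isolate the part that we need.

\begin{proposition}\label{Prop:vertical}
Assume that $\dim M\leqslant n$, and let $\Lambda$ be a $K$-invariant solution of \eqref{Eq:MC}. Its components include a smooth equivariant map $\eta:Q\to\Hom(U,U\otimes E)$ and $K$-invariant vector fields $V_a$, linear in $a\in\fh$, with the following properties at every $q\in Q$.
\begin{itemize}
\item[(1)] There are subspaces $U_q\subset U$ of codimension at most $D$ and $Z_q\subset\fz$ of dimension at most $D$ such that
\[
[\eta u,\eta v]-(u\wedge v)\otimes b\in Z_q,\qquad \forall u,v\in U_q.
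\]
\item[(2)] For every $a\in\fh$, the map $V_a(\eta)+a\cdot\eta:U\to U\otimes E$ has rank at most $2D$.
\end{itemize}
\end{proposition}
\begin{proof}
In local coordinates on $Q$, of which there are at most $D$, write
\[
\Lambda=\Lambda_Q+\sum_\mu w_\mu\wedge\partial_\mu+R.
\]
Here $\Lambda_Q$ is a bivector field on $Q$, while $w_\mu$ and $R$ take values in $\fn$ and $\wedge^2\fn$. The $\wedge^3\fn$-component of \eqref{Eq:MC} is
\begin{equation}\label{Eq:DYB}
\delta_0R+\tfrac12[R,R]+\sum_\mu w_\mu\wedge\partial_\mu R=\phi,
\end{equation}
since every other term keeps a factor in $TQ$. Using $\fn=\fs^*\oplus\fm$, decompose
\[
w_\mu=\sigma_\mu+m_\mu,\qquad R=\rho+\sum_js^j\wedge\xi s_j+R',
\]
where $\rho$, $\xi$ and $R'$ take values in $\wedge^2\fs^*$, $\Hom(\fs,\fm)$ and $\wedge^2\fm$. For $\alpha\in\fs$, put $V_\alpha=\sum_\mu\sigma_\mu(\alpha)\partial_\mu$. This is a globally defined vector field. It is $K$-invariant and $\xi$ is equivariant, because $K$ acts trivially on $\fs^*$.

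We take the $\wedge^2\fs^*\otimes\fm$-component of \eqref{Eq:DYB}. The term $R'$ does not contribute to it, and $\rho$ contributes only $\sum_\mu m_\mu\wedge\partial_\mu\rho$. Let $W_q\subset\fm$ be the span of the vectors $m_\mu(q)$, so that $\dim W_q\leqslant D$. Applying \eqref{Eq:curvature} to $\xi$, we obtain at $q$
\begin{multline}\label{Eq:modW}
V_\alpha(\xi\beta)-V_\beta(\xi\alpha)+\alpha\cdot\xi\beta-\beta\cdot\xi\alpha\\
-\xi[\alpha,\beta]+[\xi\alpha,\xi\beta]-\phi(\alpha,\beta)\in W_q,\qquad\forall\alpha,\beta\in\fs.
\end{multline}

Let $\eta$ be the $(U\otimes E)$-component of $\xi|_U$, and set
\[
U_q=\{u\in U;\ V_u(q)=0\},\qquad Z_q=W_q\cap\fz.
\]
As $\fz$ is central, $[\xi u,\xi v]=[\eta u,\eta v]$. So \eqref{Eq:modW} with $\alpha,\beta\in U_q$ gives (1).

Next take $\alpha=a\in\fh$ and $\beta\in U_q$, and project \eqref{Eq:modW} to $U\otimes E$ along $\fz$. We find that $V_a(\eta)+a\cdot\eta$ maps $U_q$ into the projection of $W_q$. This gives (2).
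\end{proof}

\section{Quadratic equations with errors of small rank}\label{Sec:rank}

We keep the notation \eqref{Eq:numbers}. For $x\in E$, let $1\otimes x:U\to U\otimes E$ be the map $u\mapsto u\otimes x$.

\begin{definition}
A linear map $\eta:U\to U\otimes E$ is \textbf{$j$-close} to $x\in E$ if $\rk(\eta-1\otimes x)\leqslant j$.
\end{definition}

Suppose that $\eta$ is $j$-close to $x$ and that $\eta'$ is $j'$-close to $x'$. We shall use the following elementary facts.
\begin{itemize}
\item[(a)] For $t,t'\in\R$, the map $t\eta+t'\eta'$ is $(j+j')$-close to $tx+t'x'$. For an endomorphism $T$ of $E$, the map $(\id\otimes T)\eta$ is $j$-close to $Tx$.
\item[(b)] If $\eta=\eta'$ and $j+j'<\dim U$, then $x=x'$. Otherwise $1\otimes(x-x')$ would be injective.
\item[(c)] If $j<\dim U$, then $|x|\leqslant\|\eta\|$. Indeed, $\eta u=u\otimes x$ for some $u\neq0$.
\end{itemize}

\subsection{Recovering a point of the sphere}
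Fix an orthonormal basis of $E$ and let $\eta_1,\dots,\eta_e:U\to U$ be the components of $\eta$. When the $\eta_i$ are symmetric and there is no error, \eqref{Eq:Gauss} below is the Gauss equation for curvature $1$. Both the choice of a regular vector and the use of a Lorentzian form in the proof come from Moore \cite{Mo}. The first device also appears in the theory of locally linearly dependent operators \cite{BS}.

\begin{lemma}\label{Lem:Gauss}
Let $U'\subset U$ have codimension at most $D$, and let $Z\subset\wedge^2U$ have dimension at most $D$. If
\begin{equation}\label{Eq:Gauss}
\sum_{i=1}^e\eta_iu\wedge\eta_iv-u\wedge v\in Z,\qquad\forall u,v\in U',
\end{equation}
then $\eta$ is $\ell$-close to a unit vector $x\in E$.
\end{lemma}
\begin{proof}
Put $\eta_0=\id$, and $\eta_c=\sum_{i=0}^ec_i\eta_i$ for $c\in\R^{1+e}$. Give $\R^{1+e}$ the Lorentzian form
\[
\langle c,c'\rangle=\sum_{i=0}^e\epsilon_ic_ic_i',\qquad \epsilon_0=-1,\quad \epsilon_1=\cdots=\epsilon_e=1.
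\]
Choose $u\in U'$ for which $S=\{\eta_cu;\ c\in\R^{1+e}\}$ has the largest possible dimension, and let $C=\{c;\ \eta_cu=0\}$.

We first claim that
\begin{equation}\label{Eq:C}
\eta_c(U')\subset S,\qquad\forall c\in C.
\end{equation}
Suppose that $\eta_cv\notin S$ for some $c\in C$ and $v\in U'$. Choose $c^1,\dots,c^k$ such that the $\eta_{c^j}u$ form a basis of $S$. For small $t\neq0$, the vectors $\eta_{c^j}(u+tv)$ and $\eta_c(u+tv)=t\eta_cv$ are linearly independent. This contradicts the choice of $u$.

For $\lambda\in U^*$, define $c(\lambda)\in\R^{1+e}$ by $c(\lambda)_i=\epsilon_i\lambda(\eta_iu)$. Then $\langle c(\lambda),c\rangle=\lambda(\eta_cu)$ for all $c$. So the vectors $c(\lambda)$ make up exactly the subspace $C^\perp$. Contracting \eqref{Eq:Gauss} with $\lambda$ gives
\[
\eta_{c(\lambda)}v-\sum_{i=0}^e\epsilon_i\lambda(\eta_iv)\,\eta_iu\in\iota_\lambda Z,\qquad\forall v\in U'.
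\]
Together with \eqref{Eq:C}, this shows that for every $c\in C+C^\perp$ there is a $\lambda$ with $\eta_c(U')\subset S+\iota_\lambda Z$. Therefore
\begin{equation}\label{Eq:smallrank}
\rk\eta_c\leqslant 2D+e+1,\qquad\forall c\in C+C^\perp.
\end{equation}

The identity map has rank $4\ell+1>2D+e+1$, so $C+C^\perp$ is a proper subspace. Its orthogonal $C\cap C^\perp$ is then nonzero and totally isotropic. In Lorentzian signature it must be a null line, spanned by $(-1,x_1,\dots,x_e)$ for a unit vector $x$. Hence $C+C^\perp$ is the hyperplane $c_0+\sum_{i\geqslant1}x_ic_i=0$. By \eqref{Eq:smallrank}, each $\eta_i-x_i\id$ has rank at most $2D+e+1$. Summing over $i$ gives $\rk(\eta-1\otimes x)\leqslant\ell$.
\end{proof}

\subsection{Dependence on parameters}
The subspaces in Proposition \ref{Prop:vertical} need not vary continuously with $q$. The recovered point is nevertheless differentiable.

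\begin{lemma}\label{Lem:C1}
Let $\eta:Q\to\Hom(U,U\otimes E)$ be smooth, and suppose that each $\eta(q)$ is $\ell$-close to a vector $x(q)$. Then $x$ is unique and of class $C^1$. For every tangent vector $V$, the derivative $V(\eta)$ is $2\ell$-close to $V(x)$.
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be the set of maps $\zeta:U\to U\otimes E$ that are $2\ell$-close to some vector. Since $\dim U>4\ell$, this vector is unique by (b). Call it $\chi(\zeta)$.

The set $\mathcal{S}$ is closed and $\chi$ is continuous on it. Indeed, let $\zeta_k\in\mathcal{S}$ converge to $\zeta$. By (c), the sequence $\chi(\zeta_k)$ is bounded. An upper bound on the rank is a closed condition, so $\zeta$ is $2\ell$-close to each limit point of this sequence. By (b), there is only one limit point.

Let $\gamma$ be a smooth curve in $Q$ with $\gamma'(0)=V$. By (a), the difference quotients of $\eta\circ\gamma$ lie in $\mathcal{S}$, and
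\[
\chi\Bigl(\frac{\eta(\gamma(t))-\eta(\gamma(0))}{t}\Bigr)=\frac{x(\gamma(t))-x(\gamma(0))}{t}.
\]
Letting $t\to0$, we see that $V(\eta)\in\mathcal{S}$ and that $x\circ\gamma$ has derivative $\chi(V(\eta))$ at $0$. In particular, $x$ has the continuous partial derivatives $\chi(\partial_\mu\eta)$ in every chart.
\end{proof}

\section{Poisson principal bundles}\label{Sec:main}

\subsection{The universality theorem}
We can now state the result from which the others follow.

\begin{theorem}\label{Thm:main}
Let $K$ and $H$ be compact connected Lie groups, let $Y$ be an algebraic $(K\times H)$-manifold with an $H$-fixed point, and let $n\geqslant1$. There is a Poisson Lie group $G=K\ltimes N$, with $N$ simply connected and two-step nilpotent, such that the following holds for every principal bundle $P=Q\times_KG$ over a manifold of dimension at most $n$.
\begin{itemize}
\item[(1)] If $P$ is Poisson, there are an equivariant $C^1$ map $y:Q\to Y$ and $K$-invariant vector fields $V_a$ on $Q$, linear in $a\in\fh$, such that
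\begin{equation}\label{Eq:lift}
V_a(y)=-a\cdot y,\qquad\forall a\in\fh.
\end{equation}
\item[(2)] If such $y$ and $V_a$ exist, with $y$ smooth and $a\mapsto V_a$ a Lie algebra morphism, then $P$ is Poisson.
\end{itemize}
If $H$ is trivial, then $G$ is a coboundary Poisson Lie group.
\end{theorem}
\begin{proof}
Let $G$ be the group of Section \ref{Sec:groups}. If $H$ is trivial then $\delta_0=0$, which proves the last assertion. Statement (2) is Proposition \ref{Prop:sufficient} for $x=i\circ y$, with $i$ as in Lemma \ref{Lem:Veronese}.

We turn to (1). Propositions \ref{Prop:MC} and \ref{Prop:vertical} provide $\eta$ and the fields $V_a$. Fix $q\in Q$. Evaluating elements of $F=\mathcal{Q}^*$ on the inner product defines a linear map $\fz\to\wedge^2U$. It turns Proposition \ref{Prop:vertical}(1) into \eqref{Eq:Gauss}, with $U'=U_q$ and with $Z$ the image of $Z_q$. By Lemma \ref{Lem:Gauss}, $\eta(q)$ is $\ell$-close to a vector $x(q)$. By Lemma \ref{Lem:C1}, the map $x$ is $C^1$. It is equivariant, by uniqueness and the equivariance of $\eta$.

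Next we show that $x(q)\in X$. Let
\[
U''=U_q\cap\ker\bigl(\eta(q)-1\otimes x(q)\bigr).
\]
Then $\dim U''\geqslant3\ell+1-D\geqslant D+2$, so $\dim\wedge^2U''>D$. By Proposition \ref{Prop:vertical}(1) and \eqref{Eq:bracket},
\[
(\wedge^2U'')\otimes\bigl(B(x(q),x(q))-b\bigr)\subset Z_q.
\]
Since $\dim Z_q\leqslant D$, we get $B(x(q),x(q))=b$. Thus $x(q)\in X$ by \eqref{Eq:X}.

Finally, let $a\in\fh$. By Lemma \ref{Lem:C1} and fact (a), the map $V_a(\eta)+a\cdot\eta$ is $3\ell$-close to $V_a(x)+a\cdot x$. By Proposition \ref{Prop:vertical}(2), it is $2D$-close to $0$. As $3\ell+2D<\dim U$, fact (b) yields $V_a(x)=-a\cdot x$. The map $y=p\circ x$ has the required properties.
\end{proof}

\subsection{Reductions of the structure group}

\begin{theorem}\label{Thm:reduction}
Let $K$ be a compact connected Lie group, $L$ a closed subgroup and $n\geqslant1$. There is a coboundary Poisson Lie group $G=K\ltimes N$ such that, for every principal $G$-bundle $P$ over a manifold of dimension at most $n$, the following are equivalent.
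\begin{itemize}
\item[(1)] The bundle $P$ is Poisson.
\item[(2)] The gauge groupoid of $P$ has a Poisson groupoid structure in the class corresponding to $(G,\pi_G)$.
\item[(3)] The structure group of $P$ reduces to $L$.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) is Proposition \ref{Prop:gauge}. Apply Theorem \ref{Thm:main} with $H$ trivial and $Y=K/L$. An equivariant map $Q\to K/L$ is a section of the fibre bundle $Q/L\to M$, and a $C^1$ section can be approximated by a smooth one. So $P$ is Poisson if and only if $Q$ reduces to $L$. This is equivalent to (3), because $P=Q\times_KG$ and $Q\cong P/N$.
\end{proof}

\begin{example}
For $K=\mathrm{U}(1)$, $L=\{1\}$ and $n=2$, we get a solvable Poisson Lie group for which no nontrivial bundle over a surface is Poisson. For $K=\mathrm{SU}(2)$, $L=\{1\}$ and $n=4$, we get a simply connected one for which no bundle with $c_2\neq0$ over a four-manifold is Poisson.
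\end{example}

\begin{example}
Let $K=\mathrm{SO}(n)$ and let $Q$ be the frame bundle of an oriented Riemannian $n$-manifold $M$. For $L=\mathrm{SO}(n-k)$, the bundle $P$ is Poisson exactly when $M$ has $k$ independent vector fields. For even $n$ and $L=\mathrm{U}(n/2)$, it is Poisson exactly when $M$ has an almost complex structure inducing its orientation.
\end{example}

\begin{remark}
Every Lie bialgebra has a quantized enveloping algebra $U_\hbar\fg$ \cite{EK}. Suppose that a star product makes $C^\infty(P)[[\hbar]]$ a $U_\hbar\fg$-module algebra, deforming the principal action. Then its Poisson bracket is compatible (see \cite{MW}). So for the groups of Theorem \ref{Thm:reduction}, a bundle that does not reduce to $L$, over a base of dimension at most $n$, has no such quantization. This holds whatever deformation of the base is allowed.
\end{remark}

\subsection{Dependence on the smooth structure}
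When $H$ acts nontrivially, \eqref{Eq:lift} constrains the derivative of $y$. The resulting conditions are no longer homotopy invariant. For $G=\mathrm{SO}(n)\ltimes N$ and an oriented $n$-manifold $M$, we write $P_M=Q\times_{\mathrm{SO}(n)}G$, where $Q$ is the oriented orthonormal frame bundle of any metric.

\begin{theorem}\label{Thm:sphere}
Let $Z$ be an $n$-dimensional homogeneous space of a compact connected Lie group, where $n\geqslant2$. There is a Poisson Lie group $G=\mathrm{SO}(n)\ltimes N$ such that, for every closed connected oriented $n$-manifold $M$, the bundle $P_M$ is Poisson if and only if $M$ is parallelizable or diffeomorphic to a finite cover of $Z$.

In particular, for $Z=S^n$, the bundle $P_M$ is Poisson if and only if $M$ is parallelizable or diffeomorphic to $S^n$.
\end{theorem}
\begin{proof}
Let $H$ be the given group acting transitively on $Z$, and let $K=\mathrm{SO}(n)$. Apply Theorem \ref{Thm:main} to $Y=K\sqcup Z$. Here $K$ acts on itself by left translations and trivially on $Z$, while $H$ acts trivially on $K$.

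Suppose that $P_M$ is Poisson. Since $Q$ is connected, the map $y$ takes values either in $K$ or in $Z$. In the first case $Q$ is trivial, so $M$ is parallelizable. In the second case $y$ descends to a $C^1$ map $f:M\to Z$. The vectors $a\cdot z$ span $T_zZ$, so \eqref{Eq:lift} shows that $df$ is everywhere onto. As $M$ is closed and $\dim M=\dim Z$, the map $f$ is a finite covering. Thus $M$ is $C^1$-diffeomorphic, and hence diffeomorphic, to a smooth finite cover of $Z$.

Conversely, if $M$ is parallelizable, we use a smooth equivariant map $Q\to K$ and $V_a=0$. If $f:M\to Z$ is a smooth covering, we pull back an $H$-invariant metric. The vector fields $z\mapsto-a\cdot z$ define a Lie algebra morphism from $\fh$ to the Killing fields of $Z$. They lift to Killing fields on $M$, and then to $K$-invariant vector fields $V_a$ on $Q$, with brackets preserved. Theorem \ref{Thm:main}(2) applies, with $y$ the composite $Q\to M\to Z$.
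\end{proof}

We write $G_n$ for the group obtained from $Z=S^n$.

\begin{corollary}\label{Cor:exotic}
\begin{itemize}
\item[(1)] There are two principal $G_8$-bundles over closed manifolds which are isomorphic as topological principal bundles, and of which exactly one is Poisson.
\item[(2)] No algorithm decides, for a given closed oriented $6$-manifold $M$, whether the $G_6$-bundle $P_M$ is Poisson.
\item[(3)] The smooth four-dimensional Poincar\'e conjecture holds if and only if the $G_4$-bundle $P_\Sigma$ is Poisson for every homotopy $4$-sphere $\Sigma$.
\end{itemize}
\end{corollary}
\begin{proof}
A homology sphere $\Sigma$ of even dimension $n$ has Euler characteristic $2$, so it is not parallelizable. By Theorem \ref{Thm:sphere}, $P_\Sigma$ is Poisson if and only if $\Sigma$ is diffeomorphic to $S^n$. This proves (3).

For (1), we use that exotic $8$-spheres exist and that homotopy spheres are stably parallelizable \cite{KM}. Let $\Sigma$ be an exotic $8$-sphere and $h:\Sigma\to S^8$ an orientation preserving homeomorphism \cite{Sm}. Stably trivial oriented bundles of rank $8$ over $S^8$ are classified by their Euler number. Hence $T\Sigma\cong h^*TS^8$, and $P_\Sigma$ is topologically isomorphic to $P_{S^8}$. Only the latter is Poisson.

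For (2), we use Novikov's theorem \cite{VKF}, in its smooth form \cite{Na}. It provides a computable sequence of smooth homology $6$-spheres such that no algorithm decides which of them are diffeomorphic to $S^6$.
\end{proof}

By Remark \ref{Rmk:Dirac}, the same conclusions hold for the Dirac complement problem. This is so even for transitive Dirac structures whose Morita class is that of one fixed Poisson Lie group.

\begin{example}
Let $K$ be any compact connected group, let $H=S^1$, and let $Y=K\sqcup S^1$, with actions as in the proof of Theorem \ref{Thm:sphere}. For the resulting group, a nontrivial bundle over a closed connected manifold $M$ of dimension at most $n$ is Poisson if and only if $M$ fibres over the circle.

Indeed, Theorem \ref{Thm:main}(1) yields a $C^1$ submersion $M\to S^1$, and a smooth approximation of it is a fibration. Conversely, given a fibration, we lift the rotation field to $M$ and then, by a connection, to $Q$. Since $\dim\fh=1$, Theorem \ref{Thm:main}(2) applies.
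\end{example}

All these obstructions use a group that is large compared with the base. The argument of Section \ref{Sec:rank} gives no information in the opposite range. A natural test case there, which we leave open, is $\mathrm{SL}(2,\R)$ with its standard Poisson structure, over closed manifolds of large dimension.

\end{document}
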